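\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Text}{T_{ext}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title[Stability beyond circular topology changes: a short proof]
{A short proof of the stability of multiphase mean curvature flow
beyond circular topology changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer, Hensel, Marveggio and Moser showed that varifold-BV solutions to planar
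multiphase mean curvature flow are stable, up to a shift in space and time, through
the extinction of a nearly circular curve. We give a short and self-contained proof
of their theorem, with the full range of decay exponents. Allard's regularity theory
is replaced by a balance of forces and torques across slices of the interface, and
the general relative energy inequality by a direct differentiation of the error
functional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When only two phases are present, the comparison principle carries mean curvature
flow through its singularities and yields a unique level set solution
\cite{CGG,EvansSpruck}. With three or more phases this tool is lost. Brakke's
solutions \cite{Brakke} remain available, but they may vanish at any moment.
BV solutions \cite{LauxOtto} and varifold-BV solutions \cite{StuvardTonegawa}
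exclude such behaviour by tying the motion of each phase to the curvature of the
interface. Fischer, Hensel, Laux and Simon \cite{FHLS} proved with a relative energy
that, in the plane, solutions of both kinds agree with a classical solution until
its first topology change.

Fischer, Hensel, Marveggio and Moser \cite{FHMM} extended this principle past the
topology change in which a closed curve shrinks to a round point. By the theorems of
Gage--Hamilton \cite{GageHamilton} and Grayson \cite{Grayson}, this is the fate of
every smooth simple closed curve. The argument in \cite{FHMM} shifts the classical
solution in space and time so as to damp the growing modes of the error, and it
treats times of large and of moderate dissipation separately. Most of its length
goes into two tasks. The first is to show that the weak solution is a graph at times
of moderate dissipation, using Allard's theorem \cite{Allard} and the decomposition
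of planar boundaries into Jordan curves \cite{ACMM}. The second is to expand, term
by term, the relative energy inequality of \cite{FHLS} on such a graph.

In this note we reprove the theorem of \cite{FHMM} and remove most of the work from
both tasks. For the first, one test of the first variation bounds the tilt of the
interface pointwise. The sum of the unit tangents over a normal slice is then an
absolutely continuous function of the slice, which forces the interface to have one
sheet. The corresponding torque identifies that sheet as an $H^2$ graph. For the
second, we differentiate the error directly, without extending the velocity of the
classical solution to a vector field. The derivative has four terms, each of which
is explicit on a graph in terms of the height and the tangent angle. In addition, we
encode all phases in one scalar function and define the shifts by two volume
integrals. The only tools from geometric measure theory are the coarea formula and
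basic facts on sets of finite perimeter. Neither Brakke's local inequality nor his
perpendicularity theorem is needed.

The theorem, the dynamic shifts, the splitting of times and the Fourier analysis of
the linearized problem are due to \cite{FHMM}. The relative energy, and the
observation that it is the length plus a linear functional of the phases, come from
\cite{FHLS}. Shifts were used earlier in the relative entropy theory of shocks
\cite{LegerVasseur}, and weak-strong uniqueness from a global dissipation inequality
appears in \cite{HenselLaux}. Our slicing argument is in the spirit of the estimates
of Allard and Almgren for one-dimensional varifolds \cite[\S5]{AllardAlmgren}, see
also \cite[\S12]{KolasinskiMenne}, and of the balancing formulas associated with
Killing fields \cite{KKS}. We prove everything that we use from these sources.

\section{Main result}

We start with the error functional. Let $\bar\chi=(\bar\chi_1,0,\dots,0,1-\bar\chi_1)$
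be a strong solution: its interface $\bar I(t)$ is a simple closed curve which
encloses phase~$1$ and moves smoothly by curvature on $[0,\Text)$, where
$\Text=\frac12r_0^2$ is the extinction time. Put $r(t):=\sqrt{2(\Text-t)}$, and let
$s(\cdot,t)$ be the signed distance to $\bar I(t)$, positive inside. Fix a smooth
$\eta\colon\R\to[0,1]$ which equals $1$ on $[-\frac18,\frac18]$ and vanishes outside
$(-\frac14,\frac14)$. Fix also a smooth nonincreasing
$\bar\vartheta\colon\R\to[-1,1]$ with $\bar\vartheta(y)=-y$ for $|y|\le\frac14$ and
$\bar\vartheta=\mp1$ near $\pm\frac12$. As in \cite{FHMM}, set
\[
\xi:=\eta\Big(\frac sr\Big)\nabla s,\qquad
\vartheta:=\frac1r\,\bar\vartheta\Big(\frac sr\Big).
\]
For a shift $(z,T)$ we write $f^{z,T}(x,t):=f(x-z(t),T(t))$ and $r_T:=r\circ T$.

A weak solution consists of varifolds $\V_t$ with weights $\mu_t$ and of a partition
$\chi=(\chi_1,\dots,\chi_P)$ of the plane. We record the partition through
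\[
u:=\chi_1+\tfrac12(\chi_2+\dots+\chi_{P-1})=\tfrac12(1+\chi_1-\chi_P)
\in\{0,\tfrac12,1\}
\]
and define
\begin{equation}\label{eq:E}
\E(t):=\mu_t(\R^2)-\int\xi^{z,T}\cdot\nabla u
+\int\big(u-\bar\chi_1^{z,T}\big)\,\vartheta^{z,T}\,dx .
\end{equation}
The error functional of the theorem is $E[\V,\chi|\bar\chi^{z,T}]:=K\E$, where
$K\ge1$ is a universal constant fixed in Section~\ref{sec:main}. Its value at $t=0$
without shift is denoted by $E_0=E[\V_0,\chi_0|\bar\chi_0]$.

\begin{theorem}[Stability up to shift through a circular topology change]
\label{thm:main}
For every $\alpha\in(1,5)$ there are $\delta_{\mathrm{asymp}},\delta\in(0,\frac12)$
with the following property. Let $P\ge2$, and let $\bar\chi$ be a strong solution
such that $\bar I(t)$ is $\delta_{\mathrm{asymp}}$-close to a circle of radius $r(t)$
for all $t\in(0,\Text)$, see Definition~\ref{def:circle}. Let $(\V,\chi)$ be a global
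varifold-BV solution or BV solution, see Definition~\ref{def:weak}, with
\[
E_0<\delta r_0 .
\]
Then there are a time $t_\chi>0$, a path $z\in W^{1,\infty}((0,t_\chi);\R^2)$ and a
strictly increasing bijection $T\in W^{1,\infty}((0,t_\chi);(0,\Text))$ such that
$(z(0),T(0))=(0,0)$,
\begin{equation}\label{eq:shiftbounds}
\frac{\|z\|_{L^\infty}}{r_0}\le\sqrt{\frac{E_0}{r_0}},\qquad
\frac{\|T-\mathrm{id}\|_{L^\infty}}{\Text}\le\sqrt{\frac{E_0}{r_0}},
\end{equation}
and, for a.e.\ $t\in(0,t_\chi)$,
\begin{equation}\label{eq:decay}
0\le E[\V,\chi|\bar\chi^{z,T}](t)\le E_0\Big(\frac{r_T(t)}{r_0}\Big)^\alpha .
\end{equation}
For a.e.\ such $t$, the error satisfies
\begin{equation}\label{eq:zero}
E[\V,\chi|\bar\chi^{z,T}](t)=0\iff
\begin{cases}
\chi(\cdot,t)=\bar\chi^{z,T}(\cdot,t)\ \text{a.e.},\\
\mu_t=\frac12\sum_{i=1}^P|\nabla\bar\chi_i^{z,T}(\cdot,t)|.
\end{cases}
\end{equation}
The weak solution becomes extinct at time $t_\chi$.
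\end{theorem}

This is \cite[Theorem~1]{FHMM}. We add two comments.
\begin{itemize}[leftmargin=0.7cm]
\item If $E_0=0$, then $z=0$ and $T=\mathrm{id}$. The weak solution then agrees with
the strong one up to $\Text$ and is empty afterwards.
\item For $P=2$, $\E$ is the functional used in \cite{FHMM}. For $P>2$ the two differ
by a term which is quadratic in the error, and Remark~\ref{rem:functional} shows that
the proof covers both. The factor $K$ only serves to make the constants in
\eqref{eq:shiftbounds} equal to one.
\end{itemize}

We now give the two definitions used above. The weight of an integral $1$-varifold
has the form $\mu=m\,\Ha\llcorner M$, with $M$ countably $1$-rectifiable and
$m\ge1$ integer valued. We denote by $e$ a unit tangent of $M$, defined up to sign,
and put $\partial_e:=e\cdot\nabla$.

\begin{definition}[Weak solutions]\label{def:weak}
A \emph{global varifold-BV solution} with initial data $(\V_0,\chi_0)$ is a Brakke
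flow $(\V_t)_{t\ge0}$ in $\R^2$, together with partitions $\chi(\cdot,t)$ into sets
of finite perimeter, such that the following holds.
\begin{enumerate}[label=\roman*),leftmargin=0.9cm]
\item For a.e.\ $t$, $\V_t$ is integral and there is $H\in L^2(\mu_t;\R^2)$ with
\begin{equation}\label{eq:firstvar}
\int e\cdot\partial_eX\,d\mu_t=-\int H\cdot X\,d\mu_t
\qquad\text{for all }X\in C_c^1(\R^2;\R^2).
\end{equation}
\item For all $0\le t_1\le t_2$ we have
$\mu_{t_2}(\R^2)+\int_{t_1}^{t_2}\int|H|^2\,d\mu_t\,dt\le\mu_{t_1}(\R^2)$.
\item For a.e.\ $t$ we have $\frac12\sum_i|\nabla\chi_i(\cdot,t)|\le\mu_t$.
\item Each $\chi_i$ solves $\partial_t\chi_i+H\cdot\nabla\chi_i=0$ in the sense of
distributions, with initial datum $\chi_{0,i}$.
\end{enumerate}
A \emph{BV solution} in the sense of \cite[Section~2]{FHMM}, with normal velocities
$V_i$, also satisfies i)--iv). In that case $\V_t$ is the multiplicity-one varifold
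of the interfaces, and $H=-V_i\nabla\chi_i/|\nabla\chi_i|$ on the boundary of
phase~$i$. We use only i)--iv).
\hfill$\diamondsuit$
\end{definition}

\begin{definition}[Closeness to a circle]\label{def:circle}
A smooth simple closed curve of length $L$, with inner normal $\nu$ and curvature
$\kappa$, is \emph{$\delta$-close to a circle of radius $r$} if it has a tubular
neighborhood of width $r/2$ and if, for some arc-length parameter $\sigma\in\R/L\Z$,
\[
\Big|\frac L{2\pi r}-1\Big|\le\delta,\qquad|\nu+\omega|\le\delta,\qquad
|r\kappa-1|\le\delta,\qquad r^2|\kappa'|\le\delta .
\]
Here $\omega(\sigma):=(\cos\frac{2\pi\sigma}L,\sin\frac{2\pi\sigma}L)$, and a prime
denotes $d/d\sigma$. \hfill$\diamondsuit$
\end{definition}

\subsection*{Notation and elementary geometry}
From now on we drop the shift from the notation. Thus $s,\xi,\vartheta$ are the
shifted functions, $r:=r_T$, $\bar u:=\bar\chi_1^{z,T}$, and
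$\Gamma:=z(t)+\bar I(T(t))$. Let $\gamma$ be the parametrization of $\Gamma$ from
Definition~\ref{def:circle}, which is counterclockwise. With $\perp$ denoting
rotation by $+90^\circ$, we have $\tau:=\gamma'$, $\nu=\tau^\perp$, $\tau'=\kappa\nu$
and $\nu'=-\kappa\tau$. In the tube $\{|s|<r/2\}$ we use the coordinates
$x=\gamma(\sigma)+s\nu(\sigma)$ and extend functions of $\sigma$ constantly in $s$.
Then
\begin{equation}\label{eq:space}
dx=(1-\kappa s)\,ds\,d\sigma,\quad\nabla s=\nu,\quad
\nabla\sigma=\frac\tau{1-\kappa s},\quad
\nabla^2s=-\frac{\kappa\,\tau\otimes\tau}{1-\kappa s}.
\end{equation}
A dot denotes $d/dt$. The curve $\Gamma$ moves with normal velocity
$w:=\dot T\kappa+\dot z\cdot\nu$, so that
\begin{equation}\label{eq:time}
\partial_ts=-w,\qquad\partial_t\nabla s=-\frac{w'\tau}{1-\kappa s},\qquad
\dot r=-\frac{\dot T}r .
\end{equation}
The coarea formula \cite[\S12]{Simon} states that, for $f$ Lipschitz and $G\ge0$
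Borel,
\begin{equation}\label{eq:coarea}
\int G\,|\partial_ef|\,d\mu=\int_\R\ \sum_{x\in M,\ f(x)=y}m(x)G(x)\,dy .
\end{equation}

\section{Overview of the strategy}

We take $\delta_{\mathrm{asymp}}=\delta$ and always assume that $\delta$ is small.
The letter $C$ denotes universal constants. The symbol $o(1)$ denotes a quantity
bounded in absolute value by a function of $\delta$ alone which tends to zero with
$\delta$. All statements are invariant under parabolic scaling, so in estimates at a
fixed time we may and do normalize $r=1$. Since $E_0<\infty$, we have
$\mu_0(\R^2)<\infty$ and $u(\cdot,0)\in L^1$.

\subsection{Heuristics: Damping the growing modes}
Suppose that the weak solution is a graph over the unit circle, with a small height
$h$ whose Fourier coefficients are $h_k$. The linear analysis of \cite{FHMM} gives,
to leading order and without shift,
\[
\E=\tfrac12\sum_k(1+k^2)|h_k|^2,\qquad
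\dot\E=-\sum_k(1+k^2)\big(k^2-\tfrac32\big)|h_k|^2 .
\]
Only the modes $|k|\le1$ grow. Let $\Pi$ be the projection onto them. A shift which
adds $4\Pi h$ to the normal velocity of the reference curve raises the factor
$k^2-\frac32$ by $4$ on these modes. The smallest factor is then $\frac52$, which
explains the threshold $\alpha=5$. The statements below make this rigorous.

\subsection{A general stability estimate}
By iii), for a.e.\ $t$ we can write
\[
\nabla u=\tfrac12(\nabla\chi_1-\nabla\chi_P)=n\mu,\qquad
|n|\le1,\qquad n\cdot e=0\quad\mu\text{-a.e.}
\]
The last relation holds because $\nabla\chi_i$ is normal to the reduced boundary of
phase~$i$, and the tangents of two rectifiable sets agree a.e.\ on their intersection
\cite[\S\S11,~14]{Simon}. Hence
\begin{equation}\label{eq:Epos}
\E=\int(1-n\cdot\xi)\,d\mu+\int|u-\bar u|\,|\vartheta|\,dx
\end{equation}
is a sum of two nonnegative terms.

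\begin{lemma}[Evolution of the error]\label{lem:evolution}
After a modification on a null set of positive times, $u\in C([0,\infty);L^1)$. Let
$(z,T)\colon[0,t_\chi)\to\R^2\times[0,\Text)$ be of class $C^1$. Put
$g:=\nabla\cdot\xi+\vartheta$ and
\begin{equation}\label{eq:R}
R:=-\int|H|^2\,d\mu-\int gH\cdot n\,d\mu-\int\partial_t\xi\cdot n\,d\mu
+\int(u-\bar u)\,\partial_t\vartheta\,dx .
\end{equation}
Then $R\in L^1_{loc}([0,t_\chi))$, the function $t\mapsto\E(t)-\int_0^tR$ is
nonincreasing, and $\E\ge0$ on $[0,t_\chi)$.
\end{lemma}

We discard the null set of times at which i) or iii) fails or $u$ was modified. Any
other time is called \emph{admissible} if $\E(t)\le\delta r$.

\begin{lemma}[Coercivity]\label{lem:coercivity}
At an admissible time, with $r=1$, we have
\begin{gather}
\int|e\cdot\xi|^2\,d\mu\le2\E,\qquad\|u-\bar u\|_{L^1}\le C\sqrt\E,
\label{eq:coerc1}\\
\Big|\int\zeta\,d\mu-\int_\Gamma\zeta\,d\Ha\Big|\le C\|\zeta\|_{C^1}\sqrt\E
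\qquad\text{for all }\zeta\in C^1_b(\R^2).\label{eq:coerc2}
\end{gather}
In particular, $\mu(\R^2)=2\pi+o(1)$.
\end{lemma}

\subsection{Construction of dynamic shifts}
The shifts are driven by the two integrals
\begin{equation}\label{eq:ab}
a:=\frac2{\pi r^2}\int(\bar u-u)\,dx,\qquad
b:=\frac4{\pi r^3}\int(\bar u-u)\,\xi\,dx .
\end{equation}

\begin{lemma}[Existence of shifts]\label{lem:shifts}
There are $t_\chi\in(0,r_0^2]$ and a $C^1$ solution $(z,T)$ on $[0,t_\chi)$ of
\[
\dot z=b,\qquad\dot T=\max\{1+a,\tfrac12\},\qquad(z(0),T(0))=(0,0),
\]
such that $T(t)\to\Text$ as $t\uparrow t_\chi$. At admissible times, $\dot T=1+a$ and
\begin{equation}\label{eq:speed}
|\dot T-1|+r|\dot z|\le C\sqrt{\E/r}.
\end{equation}
\end{lemma}

We use this shift for the rest of the paper.

\subsection{Time splitting: Non-regular times}
Large dissipation dominates all other terms in \eqref{eq:R}.

\begin{lemma}[Stability at non-regular times]\label{lem:nonregular}
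There is a universal constant $\Lambda$ such that
\begin{equation}\label{eq:key}
R+\frac{\alpha\dot T}{r^2}\,\E\le0
\end{equation}
at every admissible time with $\int|H|^2\,d\mu>\Lambda/r$.
\end{lemma}

An admissible time with $\int|H|^2\,d\mu\le\Lambda/r$ is called \emph{regular}.

\subsection{Regular times and the perturbative regime}

\begin{proposition}[Graph representation]\label{prop:graph}
At a regular time, with $r=1$, there is $h\in H^2(\R/L\Z)$ with $\|h\|_{C^1}=o(1)$
such that $\V_t$ is the multiplicity-one varifold of the curve
$\gamma_h:=\gamma+h\nu$, and $u$ is the indicator function of the region it encloses.
With $J:=1-\kappa h$ and $\varphi:=\arctan(h'/J)$, we have along this curve
\begin{equation}\label{eq:graph}
d\mu=\frac J{\cos\varphi}\,d\sigma,\qquad
n=\cos\varphi\;\nu-\sin\varphi\;\tau,\qquad
H\,d\mu=(\kappa+\varphi')\,n\,d\sigma .
\end{equation}
\end{proposition}

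\begin{lemma}[Stability at regular times]\label{lem:regular}
If $\delta$ is small in terms of $\alpha$, then \eqref{eq:key} holds at every regular
time.
\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

Since $r\le r_0$, the assertion becomes stronger as $\alpha$ increases. We may
therefore assume $\alpha\ge3$. Choose $\delta$ so small that
Lemmas~\ref{lem:nonregular} and~\ref{lem:regular} apply. Then \eqref{eq:key} holds at
every admissible time. As $K\ge1$, we have $\E(0)<\delta r_0$.

\textit{Step 1: Decay.} Consider the locally absolutely continuous function
\[
W(t):=r_0^{-\alpha}\E(0)
+\int_0^tr^{-\alpha}\Big(R+\frac{\alpha\dot T}{r^2}\E\Big)\,dt' .
\]
The derivative of $r^{-\alpha}$ is $\alpha\dot Tr^{-\alpha-2}$, so
Lemma~\ref{lem:evolution} and the product rule give $r^{-\alpha}\E\le W$. Initially
$W<\delta r_0^{1-\alpha}$. As long as this inequality persists, we have
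$\E\le\delta r(r/r_0)^{\alpha-1}\le\delta r$, and hence $\dot W\le0$ a.e.\ by
\eqref{eq:key}. Thus $W$ never reaches $\delta r_0^{1-\alpha}$, almost every time is
admissible, and $W\le W(0)$. This is \eqref{eq:decay}.

\textit{Step 2: Bounds on the shifts.} By \eqref{eq:speed}, \eqref{eq:decay} and
$\alpha\ge3$,
\[
|\dot T-1|+r|\dot z|\le C\sqrt{\frac{\E(0)}{r_0}}\;\frac r{r_0}
\qquad\text{a.e.\ in }(0,t_\chi).
\]
So $\dot z$ and $\dot T$ are bounded. We integrate over an interval of length at most
$t_\chi\le r_0^2=2\Text$ and obtain \eqref{eq:shiftbounds} with $K:=\max\{1,4C^2\}$.

\textit{Step 3: Vanishing error and extinction.} If $\E(t)=0$, then
Lemma~\ref{lem:coercivity} gives $u=\bar u$ and $\mu_t=\Ha\llcorner\Gamma$. The first
identity is equivalent to $\chi=\bar\chi^{z,T}$. The converse implication in
\eqref{eq:zero} follows from \eqref{eq:E}. Finally, $\mu_t(\R^2)=(2\pi+o(1))\,r$ for
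a.e.\ $t<t_\chi$, and $r\to0$ as $t\uparrow t_\chi$. Since the mass is nonincreasing,
$\mu_t$ vanishes exactly for $t\ge t_\chi$. At such times $u$ is constant and
integrable, so only phase $P$ remains. \qed

\section{Weak-strong stability estimates}

\subsection{Proof of Lemma~\ref{lem:evolution}: Evolution of the error}
By iv), $\partial_tu=-(H\cdot n)\mu$. Together with ii) and the Cauchy--Schwarz
inequality, this gives, for a.e.\ $t_1<t_2$ and also for $t_1=0$,
\[
\|u(t_2)-u(t_1)\|_{L^1}\le\int_{t_1}^{t_2}\!\int|H|\,d\mu_t\,dt
\le\mu_0(\R^2)\sqrt{t_2-t_1}.
\]
So $u$ has a representative in $C([0,\infty);L^1)$. Now write
\[
\E=\mu_t(\R^2)+\int ug\,dx-\int\bar u\vartheta\,dx .
\]
The function $g$ is $C^1$, and $g$ and $\partial_tg$ are bounded on compact time
intervals. After a cutoff at spatial infinity, we may use it as a test function in
the equation for $u$. Hence $\int ug\,dx$ is locally absolutely continuous, with
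derivative
\[
-\int gH\cdot n\,d\mu+\int u\,\partial_tg\,dx
=-\int(gH+\partial_t\xi)\cdot n\,d\mu+\int u\,\partial_t\vartheta\,dx .
\]
Since $\vartheta=0$ on $\Gamma$, the derivative of $\int\bar u\vartheta\,dx$ is
$\int\bar u\,\partial_t\vartheta\,dx$. Adding ii) proves the monotonicity. In
particular, $\E$ can only jump downwards. It is nonnegative a.e.\ by
\eqref{eq:Epos}, and therefore everywhere. \qed

\subsection{Proof of Lemma~\ref{lem:coercivity}: Coercivity}
As $n\perp e$ and $|n|,|\xi|\le1$, we have
\[
n\cdot\xi\le(1-|e\cdot\xi|^2)^{1/2}\le1-\tfrac12|e\cdot\xi|^2 .
\]
With \eqref{eq:Epos}, this gives the first bound in \eqref{eq:coerc1}. For
$0<\rho\le\frac14$, the set $\{|s|<\rho\}$ has area at most $C\rho$, and
$|\vartheta|\ge\rho$ outside it. Hence $\|u-\bar u\|_{L^1}\le C\rho+\E/\rho$, and
optimizing in $\rho$ gives the second bound. Finally, \eqref{eq:coerc2} follows from
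this bound and the identity
\[
\int\zeta\,d\mu-\int_\Gamma\zeta\,d\Ha
=\int\zeta\,(1-n\cdot\xi)\,d\mu-\int(u-\bar u)\,\nabla\cdot(\zeta\xi)\,dx .
\]
The last assertion is the case $\zeta=1$. \qed

\subsection{Proof of Lemma~\ref{lem:nonregular}: Stability at non-regular times}
Let $r=1$. By \eqref{eq:speed} and Definition~\ref{def:circle}, $|w|+|w'|\le C$.
Then \eqref{eq:space} and \eqref{eq:time} give
$|g|+|\partial_t\xi|+|\partial_t\vartheta|\le C$. Lemma~\ref{lem:coercivity} bounds
$\mu(\R^2)$ and $\|u-\bar u\|_{L^1}$, so
\begin{equation}\label{eq:crude}
R+\alpha\dot T\E\le-\|H\|_{L^2(\mu)}^2+C\|H\|_{L^2(\mu)}+C .
\end{equation}
The right-hand side is negative once $\|H\|_{L^2(\mu)}^2$ exceeds a universal
constant. \qed

\subsection{Proof of Lemma~\ref{lem:regular}: Stability at regular times}
Let $r=1$, and let $h,J,\varphi$ be as in Proposition~\ref{prop:graph}. Integrals in
$\sigma$ run over $\R/L\Z$. We write $A\approx B$ if $|A-B|\le o(1)\|h\|_{H^2}^2$.
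The quantities $h$, $h'$, $\kappa-1$, $\kappa'$ and $\dot T-1$ are uniformly $o(1)$.
Therefore
\[
J=1+o(1),\qquad\varphi=(1+o(1))\,h',\qquad\varphi'=h''+o(1)(|h'|+|h''|).
\]
The graph lies in the region where $\xi=\nabla s$ and $\vartheta=-s/r^2$. There,
\eqref{eq:space} and \eqref{eq:time} give
\begin{equation}\label{eq:near}
g=-\frac\kappa{1-\kappa s}-s,\qquad
\partial_t\xi=-\frac{w'\tau}{1-\kappa s},\qquad
\partial_t\vartheta=w-2\dot Ts .
\end{equation}
Moreover, for every continuous $G$,
\begin{equation}\label{eq:bulk}
\int(\bar u-u)\,G\,dx=\int\!\int_0^{h}G\,(1-\kappa s)\,ds\,d\sigma .
\end{equation}

\textit{Step 1: The error and the shift.} By \eqref{eq:Epos}, \eqref{eq:graph} and
\eqref{eq:bulk},
\begin{equation}\label{eq:Egraph}
\E=\int\Big(J\,\frac{1-\cos\varphi}{\cos\varphi}+\frac{h^2}2-\frac{\kappa h^3}3\Big)
d\sigma\approx\frac12\int(h'^2+h^2)\,d\sigma .
\end{equation}
The shift contributes $v:=w-\kappa=a\kappa+b\cdot\nu$ to the normal velocity, where
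\[
a=\frac2\pi\int\Big(h-\frac{\kappa h^2}2\Big)d\sigma,\qquad
b=\frac4\pi\int\Big(h-\frac{\kappa h^2}2\Big)\nu\,d\sigma .
\]
The projection onto the Fourier modes $|k|\le1$ is
$\Pi h=\frac1L\int h\,d\sigma+\frac2L\,\omega\cdot\int h\omega\,d\sigma$. We have
$L=2\pi+o(1)$. Also $\kappa-1$ and $\nu+\omega$ are $o(1)$ in $C^1$, the latter
because $\nu'=\kappa\nu^\perp$ and $\omega'=\frac{2\pi}L\omega^\perp$. It follows that
\begin{equation}\label{eq:v}
\|v-4\Pi h\|_{C^1}\le o(1)\|h\|_{L^2},\qquad\|v\|_{C^1}\le C\|h\|_{L^2}.
\end{equation}

\textit{Step 2: Expansion of $R$.} We insert \eqref{eq:graph} and \eqref{eq:near}
into \eqref{eq:R}. Using $1/J=1+\kappa h/J$, the first two terms become
\begin{align*}
&\int(\kappa+\varphi')\Big(\frac\kappa J+h
-(\kappa+\varphi')\frac{\cos\varphi}J\Big)d\sigma\\
&\qquad=\int\Big((\kappa+\varphi')^2\,\frac{1-\cos\varphi}J-\frac{\varphi'^2}J
+h\varphi'\Big(1-\frac{\kappa^2}J\Big)+\kappa h-\kappa\varphi'\Big)d\sigma\\
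&\qquad\approx\int\Big(\frac12h'^2-h''^2+\kappa h-\kappa\varphi'\Big)d\sigma .
\end{align*}
The third term is
\[
-\int(\kappa'+v')\tan\varphi\,d\sigma\approx-\int(\kappa'\varphi+v'h')\,d\sigma
=\int(\kappa\varphi'-v'h')\,d\sigma .
\]
By \eqref{eq:bulk}, the fourth term is
\[
\int\!\int_0^h(2\dot Ts-\kappa-v)(1-\kappa s)\,ds\,d\sigma
\approx\int\Big(\frac32h^2-\kappa h-vh\Big)d\sigma .
\]
The linear terms $\kappa h$ and $\kappa\varphi'$ cancel in the sum. With
\eqref{eq:v} we arrive at
\begin{equation}\label{eq:Rgraph}
R\approx-\int\Big(h''^2-\frac12h'^2-\frac32h^2\Big)d\sigma
-4\int\big(|(\Pi h)'|^2+|\Pi h|^2\big)\,d\sigma .
\end{equation}

\textit{Step 3: Fourier series.} Write
$h=L^{-1/2}\sum_{k\in\Z}h_k\exp(2\pi ik\sigma/L)$. Since $2\pi/L=1+o(1)$ and
$k^4-\frac12k^2-\frac32=(1+k^2)(k^2-\frac32)$, we obtain from \eqref{eq:Egraph} and
\eqref{eq:Rgraph} that
\[
R+\alpha\dot T\E\approx-\sum_k(1+k^2)\Big(\lambda_k-\frac\alpha2\Big)|h_k|^2,\qquad
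\lambda_k:=k^2-\frac32+4\cdot\mathbf 1_{\{|k|\le1\}} .
\]
For every $k$ we have $\lambda_k\ge\frac52$ and $\lambda_k\ge\frac12(1+k^2)$. Hence
$\lambda_k-\frac\alpha2\ge\frac12(1-\frac\alpha5)(1+k^2)$, and
\[
R+\alpha\dot T\E\le-\Big(\frac{5-\alpha}{10}-o(1)\Big)\sum_k(1+k^2)^2|h_k|^2\le0
\]
for $\delta$ small in terms of $\alpha$. \qed

\section{Construction of space-time shifts}

We prove Lemma~\ref{lem:shifts}. Since $u\in C([0,\infty);L^1)$, the integrals
\eqref{eq:ab} are continuous functions of $(t,z,T)\in[0,\infty)\times\R^2\times[0,\Text)$.
They are bounded as long as $t$ is bounded and $T$ stays away from $\Text$. We extend
them to $T<0$ by their values at $T=0$. Peano's theorem then provides a maximal $C^1$
solution on some interval $[0,t_\chi)$.

From $\dot T\ge\frac12$ we see that $T$ is nonnegative and strictly increasing, and
that $t_\chi\le2\Text=r_0^2$. If $T$ stayed away from $\Text$, the solution would be
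Lipschitz and could be continued. Hence $T(t)\to\Text$. At admissible times,
\eqref{eq:coerc1} gives $|a|+r|b|\le C\sqrt{\E/r}\le\frac12$, which proves the
remaining claims. \qed

\section{Reduction to the graph setting}

\subsection{A pointwise bound for tangential derivatives}
The following lemma is specific to dimension one.

\begin{lemma}\label{lem:sup}
Let $\mu$ be the weight of an integral $1$-varifold satisfying \eqref{eq:firstvar}.
Let $B_\rho\subset B_{2\rho}$ be concentric open balls, and let $f\in C^2(B_{2\rho})$
satisfy $|\nabla f|\le1$. Then, $\mu$-a.e.\ in $B_\rho$,
\[
|\partial_ef|\le A:=\int_{B_{2\rho}}
\Big(\frac2\rho|\partial_ef|+|\nabla^2f|+|H|\Big)d\mu .
\]
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^1(B_{2\rho};[0,1])$ with $\zeta=1$ on $B_\rho$ and
$|\nabla\zeta|\le2/\rho$. Let $\psi\colon\R\to[0,1]$ be smooth and nondecreasing.
We test \eqref{eq:firstvar} with $X=\psi(f)\,\zeta\,\nabla f$ and keep on the left
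only the term in which $\psi$ is differentiated. By \eqref{eq:coarea},
\[
\int_\R\psi'(y)\sum_{x\in M,\ f(x)=y}m\,\zeta\,|\partial_ef|\;dy
=\int\psi'(f)\,\zeta\,|\partial_ef|^2\,d\mu\le A .
\]
Here $\psi'$ may be any smooth probability density, so the sum is at most $A$ for
a.e.\ $y$. Since $m\ge1$, the set $S:=\{x\in M\cap B_\rho:|\partial_ef|>A\}$ misses
almost every level set of $f$. Applying \eqref{eq:coarea} again gives
$\int_S|\partial_ef|\,d\mu=0$, and hence $\mu(S)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:graph}: Graph representation}
Recall that $r=1$, $\E\le\delta$ and $\int|H|^2\,d\mu\le\Lambda$, with $\Lambda$
universal.

\textit{Step 1: Height and tilt.} We claim that
\begin{equation}\label{eq:flat}
|s|=o(1)\ \text{ on }\supp\mu,\qquad|e\cdot\nu|=o(1)\quad\mu\text{-a.e.}
\end{equation}
Put $\rho:=\delta^{1/6}$ and consider concentric balls with an arbitrary center.
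Applying \eqref{eq:coerc2} to a cutoff between $B_{2\rho}$ and $B_{3\rho}$ gives
\[
\mu(B_{2\rho})\le\Ha(\Gamma\cap B_{3\rho})+C\rho^2 .
\]
Suppose that $B_{3\rho}$ misses $\Gamma$. Then $\mu(B_{2\rho})\le C\rho^2$, and
$\int_{B_{2\rho}}|H|\,d\mu\le C\rho$ by the Cauchy--Schwarz inequality.
Lemma~\ref{lem:sup} with $f=x_1$ and $f=x_2$ yields $|e|\le C\rho$ $\mu$-a.e.\ in
$B_\rho$. As $e$ is a unit vector, $\mu(B_\rho)=0$. Thus $|s|\le3\rho$ on $\supp\mu$.

Suppose instead that $B_{3\rho}$ meets $\Gamma$. Then $\xi=\nabla s=\nu$ in
$B_{2\rho}$, and $\mu(B_{2\rho})\le C\rho$ because $\Gamma$ is convex.
Lemma~\ref{lem:sup} with $f=s$, the Cauchy--Schwarz inequality and \eqref{eq:coerc1}
yield
\[
|e\cdot\nu|\le\frac C\rho\sqrt{\rho\delta}+C\rho+C\sqrt\rho=o(1)
\qquad\mu\text{-a.e.\ in }B_\rho .
\]
This proves \eqref{eq:flat}.

\textit{Step 2: Balance across slices.} We remove a null set from $M$ so that
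\eqref{eq:flat} holds everywhere on $M$, and we orient $e$ by $e\cdot\tau>0$. Then
\[
e\cdot\tau=1+o(1),\qquad\partial_e\sigma=\frac{e\cdot\tau}{1-\kappa s}=1+o(1).
\]
For a function $G$ on $M$, let $\langle G\rangle(\sigma)$ be the sum of $mG$ over the
points of $M$ with coordinate $\sigma$. By \eqref{eq:coarea},
\begin{equation}\label{eq:slice}
\int G\,d\mu=\int\Big\langle\frac G{\partial_e\sigma}\Big\rangle\,d\sigma .
\end{equation}
Let $Y$ be a constant vector field or the rotation field $Y(x)=x^\perp$. In both
cases $e\cdot\partial_eY=0$. For $\psi\in C^\infty(\R/L\Z)$, we test
\eqref{eq:firstvar} with a field that equals $\psi(\sigma)Y$ near $\supp\mu$. By
\eqref{eq:slice}, the result is
\begin{equation}\label{eq:balance}
\langle e\cdot Y\rangle'=\Big\langle\frac{H\cdot Y}{\partial_e\sigma}\Big\rangle
\in L^1(\R/L\Z)
\end{equation}
in the sense of distributions.

\textit{Step 3: The force counts the sheets.} By \eqref{eq:balance} for constant $Y$,
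the vector $F:=\langle e\rangle$ has an absolutely continuous representative. Let
$N:=\langle1\rangle$ be the number of points in a slice, counted with multiplicity.
Almost everywhere, $N$ is an integer and $\frac34N\le F\cdot\tau\le N$. The continuous
function $F\cdot\tau$ therefore takes its values in
$\{0\}\cup[\frac34,1]\cup[\frac32,\infty)$, and hence in just one of these three
sets. So either $N=0$ a.e., or $N=1$ a.e., or $N\ge2$ a.e. On the other hand,
\eqref{eq:slice} and Lemma~\ref{lem:coercivity} give $\int N\,d\sigma=2\pi+o(1)$.
We conclude that $N=1$ a.e.

Thus almost every slice consists of one point
$\gamma_h(\sigma)=\gamma(\sigma)+h(\sigma)\nu(\sigma)$, of multiplicity one and with
tangent $F(\sigma)$. Put $J:=1-\kappa h$ and define the angle $\varphi$ by
$F=\cos\varphi\;\tau+\sin\varphi\;\nu$. Then $h$ and $\varphi$ are $o(1)$ by
\eqref{eq:flat}. The identities \eqref{eq:slice} and \eqref{eq:balance} become
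\[
d\mu=\frac J{\cos\varphi}\,d\sigma,\qquad F'=\frac J{\cos\varphi}\,H(\gamma_h).
\]
In particular $F'\in L^2$. Hence $\varphi\in H^1$ and $F'=(\kappa+\varphi')F^\perp$.

\textit{Step 4: The torque identifies the curve.} For $Y=x^\perp$,
\eqref{eq:balance} says that $F\cdot\gamma_h^\perp$ is absolutely continuous, with
derivative $F'\cdot\gamma_h^\perp$. Since
$F\cdot\gamma_h^\perp=F\cdot\gamma^\perp-h\cos\varphi$, the function $h$ is absolutely
continuous too. The product rule now gives $F\cdot(\gamma_h')^\perp=0$. So
$\gamma_h'=J\tau+h'\nu$ is parallel to $F$, that is,
\[
h'=J\tan\varphi .
\]
Consequently $h\in H^2$, $\|h\|_{C^1}=o(1)$ and $d\mu=|\gamma_h'|\,d\sigma$. Thus
$\mu$ is the length measure of the $C^1$ Jordan curve $\gamma_h$.

Since $|\nabla u|\le\mu$, the function $u$ is constant on each side of this curve.
Its values lie in $\{0,\frac12,1\}$ and $\|u-\bar u\|_{L^1}=o(1)$, so it equals $1$
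inside and $0$ outside. Hence $n=F^\perp$, and \eqref{eq:graph} follows from Step~3.
\qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[The functional of \cite{FHMM}]\label{rem:functional}
Put $\chi_*:=\chi_2+\dots+\chi_{P-1}$. In \cite{FHMM} these phases enter the bulk
error with weight $1$, so the functional used there is
\[
\E^*=\E+D,\qquad D:=\int\chi_*\big(1-\tfrac12\vartheta\big)\,dx .
\]
The theorem also holds for $2K\E^*$. As $\E^*$ does not scale like a length, the
smallness threshold $\delta$ then depends on $r_0$ as well, while
$\delta_{\mathrm{asymp}}$ is unchanged.

To see this, let $\E_{\mathrm{int}}\le\min\{\E,\E^*\}$ be the first term in
\eqref{eq:Epos}. On the reduced boundary of $\{\chi_*=1\}$ we have $|n|\le\frac12$.
This set therefore has perimeter at most $2\E_{\mathrm{int}}$ and, by the
isoperimetric inequality, area at most $\E_{\mathrm{int}}^2/\pi$. Hence
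$|D|\le\frac12\E^*$ whenever $\E^*/r$ is small in terms of $r_0$. By iv), $D$ is
locally absolutely continuous, with
\[
\dot D=-\int\big(1-\tfrac12\vartheta\big)H\cdot\nabla\chi_*
-\frac12\int\chi_*\,\partial_t\vartheta\,dx .
\]
After rescaling to $r=1$, this is at most $C(1+r_0)\sqrt{\E}\,(1+\|H\|_{L^2(\mu)})$,
which is absorbed in \eqref{eq:crude}. At regular times $\chi_*=0$, so $D=\dot D=0$.
Thus \eqref{eq:key} holds with $(\E^*,R+\dot D)$ in place of $(\E,R)$, and the
argument of Section~\ref{sec:main} applies to $\E^*$. \hfill$\diamondsuit$
\end{remark}

\end{document}
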